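\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bbm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bc}{\bs{c}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bx}{\bs{x}}
\newcommand{\by}{\bs{y}}
\newcommand{\br}{\bs{r}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bG}{\bs{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Second-Order Limits of Coding for\\ Many-user Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the many-user Gaussian multiple-access channel when each user sends $k$ bits and $k$ is large. The tradeoff between energy-per-bit and spectral efficiency departs from the single-user limit in a window of width $k^{-1/2}$, where the known converse does not depend on the user density. We prove converse bounds in this window for all codes and any number of users. The largest possible mutual information is given, to second order, by the replica potential of Gaussian codebooks. The area under the error-versus-energy curve of any code is at least that of spatially coupled codebooks with approximate message passing decoding, so that scheme is exactly optimal in this sense. For the least per-user error probability at a single energy, we locate the critical user density and give bounds whose ratio tends to one, uniformly in the density, as the single-user error becomes small. They show that interference cannot be cancelled perfectly, and they determine its cost below the critical density to within a factor of about two. Finally, we attain the error rate of the spatially coupled scheme with $2^{O(\sqrt{k})}$ decoding operations per user, instead of $2^k$.
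\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{N}{etworks} of low-power devices require one receiver to collect a short message from each of a great many transmitters. The many-user multiple access channel (MAC) of Polyanskiy \cite{polyanskiy2017} models this task. Each of $L$ users holds an independent message $x_\ell$, uniform on $\{1,\ldots,M\}$, and the receiver observes
\begin{equation}\label{eq:mac}
\by=\sum_{\ell=1}^L \bc_\ell(x_\ell)+\bw \ \in\reals^n,
\end{equation}
where $\bw$ is standard Gaussian noise and every codeword satisfies $\|\bc_\ell(m)\|^2\le E$. The \emph{user density} is $\mu=L/n$ and the \emph{payload} is $k=\log_2M$ bits. The energy-per-bit is $E_b/N_0=E/(2k)$, and the spectral efficiency is $S=\mu k$. Performance is measured by the per-user probability of error,
\[
\mathrm{PUPE}=\frac1L\sum_{\ell=1}^L\prob(\hat x_\ell\ne x_\ell).
\]

The bounds in \cite{polyanskiy2017,zadik2019} revealed a surprising tradeoff. Up to a critical density, the required energy hardly exceeds that of a single user, and beyond it the energy follows Shannon's sum-rate curve. The first effect is known as almost perfect cancellation of multi-user interference \cite{kowshik2021}. Hsieh, Rush and Venkataramanan \cite{hsieh2022} enlarged the achievable region using spatially coupled Gaussian codebooks and approximate message passing (AMP). They described its boundary by a potential function, and asked how to close the remaining gap to the converse at low densities.

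The converse in question \cite{zadik2019} consists of two bounds. If the PUPE is $\epsilon$, then
\begin{align}
\sqrt E&\ge Q^{-1}(1/M)+Q^{-1}(\epsilon),\label{eq:old1}\\
\ln M-\epsilon\ln(M-1)-H_b(\epsilon)&\le \frac{1}{2\mu}\ln(1+\mu E),\label{eq:old2}
\end{align}
where $Q$ is the Gaussian tail function and $H_b$ is the binary entropy. The first bound ignores interference, and the second ignores the fluctuations of the noise. The potential function accounts for both, since users defeated by the noise go on to interfere with the others. It was not known whether this behavior is a feature of random codes or a limit on all codes.

\subsection{Main Contributions and Structure of the Paper}

We address this question for large payloads, in the window where the two parts of the tradeoff meet. Section \ref{sec:scaling} describes the window by two parameters, an energy margin $a$ and a load $\lambda$. Theorem \ref{thm:amp} evaluates the scheme of \cite{hsieh2022} there. Its error rate $u^*(a,\lambda)$ is a distinguished solution of $u=Q(a-2\lambda u)$.

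Section \ref{sec:converse} contains the main results, which assume nothing about the structure of the code. Theorem \ref{thm:area} shows that the minimum of the potential function is, to second order, the largest mutual information of any code. It also shows that no code has a smaller area under its error-versus-energy curve than the spatially coupled scheme. Both statements are exact. Theorem \ref{thm:point} concerns the least PUPE $\epsilon^*(a,\lambda)$ at a single energy. It gives
\[
\epsilon^*(a,\lambda)=\big[1+O(ae^{-a^2/2})\big]\Big[Q(a)+(1-Q(a))\Big(1-\frac a\lambda\Big)_+\Big]
\]
as $a\to\infty$, uniformly in $\lambda$. It also shows that $\epsilon^*(a,\lambda)$ exceeds the single-user value $Q(a)$ at every positive load. In comparison, \eqref{eq:old1} and \eqref{eq:old2} give only $\epsilon^*\ge Q(a)$, however large the load.

Section \ref{sec:tree} turns to complexity. The AMP decoder of \cite{hsieh2022} processes all $2^k$ codewords of every user, and the cheaper variant proposed there loses energy at low densities. Theorem \ref{thm:tree} attains the error rate $u^*$ with $2^{O(\sqrt k)}$ operations per user.

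Our results have two limitations. They are asymptotic in $k$, so they do not settle the problem at a fixed payload. Also, we do not find $\epsilon^*$ exactly: below the critical load, our bounds on the small excess $\epsilon^*-Q(a)$ differ by a factor of about two.

\subsection{Related Works}

The closest results are the converse of \cite{zadik2019} and the achievability theorem of \cite{hsieh2022}, which we use. Later achievability bounds that can be evaluated at large payloads appear in \cite{kowshik2022,liu2024}. For one user, the minimum energy was bounded in \cite{ppv2011}, and Mulgund \cite{mulgund2026} recently proved that the regular simplex is optimal. Ravi and Koch \cite{ravi2020} observed that one-bit payloads suffer no interference when $\mu\le1$. The replica formula for random linear models \cite{tanaka2002} has been proved for Gaussian matrices, under conditions on the prior \cite{reeves2019,barbier2020}. Those results evaluate a given ensemble and do not bound other codes. Second-order converses for the two-user MAC under the joint error probability are due to Kosut \cite{kosut2022} and Tan \cite{tan2026a,tan2026b}.

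Several of our tools adapt known ideas. The change of measure in Lemma \ref{lem:key} is a form of the meta-converse \cite{ppv2010}. Applying it to a subset of users recalls the genie-aided bounds of \cite{reeves2013}, and reference distributions adapted to the codebook covariance are also used in \cite{tan2026a}. The new point is that our subset may depend on the noise and on the messages. The area bound is in the spirit of \cite{measson2008,guo2005}, and its proof exchanges coordinates between two copies of the system, as in Ginibre's method \cite{ginibre1970}. Enlarging decoding regions to prove a converse is the theme of blowing-up arguments; see \cite{liu2020}. Our decoder combines classical tree search with a rate profile \cite{arikan2019,bacinoglu2025} and the subset decoding of Bettesh and Shamai \cite{bettesh2000}.

\emph{Notation}: Information is measured in nats, and $[N]=\{1,\ldots,N\}$. Throughout, $G$ is a standard Gaussian variable with density $\phi$, and $\phi_n$ is the standard Gaussian density on $\reals^n$. We put $t_+=\max\{t,0\}$ and
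\[
g(t)=\E(G-t)_+=\int_t^\infty Q(s)\,ds,\qquad \chi(t)=t-\ln(1+t).
\]
Bold symbols denote vectors and matrices, $*$ denotes transposition, and $\bx=(x_1,\ldots,x_L)$.

\section{Large payload scaling and AMP decoding}\label{sec:scaling}

\begin{defi}\label{def:seq}
Let $a\in\reals$ and $\lambda>0$. An \emph{$(a,\lambda)$-sequence} is a sequence of codes for \eqref{eq:mac} along which
\begin{equation}\label{eq:scaling}
M\to\infty,\qquad \sqrt E-\sqrt{2\ln M}\to a,\qquad \tfrac14\mu E^{3/2}\to\lambda .
\end{equation}
The number of users is unrestricted. We write $\epsilon^*(a,\lambda)$ for the infimum of $\liminf\mathrm{PUPE}$ over all such sequences and all decoders.
\end{defi}

Unless stated otherwise, limits are taken along the sequence. Since $L$ is unrestricted, a converse for $(a,\lambda)$-sequences also applies to the usual many-user limit, in which $n\to\infty$ before $M\to\infty$. Under \eqref{eq:scaling}, we have $E/2-\ln M=(a+o(1))\sqrt E$ and
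\[
\frac{E_b}{N_0}=\ln 2\,\bigg(1+(a+o(1))\sqrt{\frac2{\ln M}}\bigg),\qquad S\ln2=(\lambda+o(1))\sqrt{\frac2{\ln M}} .
\]
Shannon's curve $E_b/N_0=(2^{2S}-1)/(2S)$ thus becomes the line $a=\lambda$. The bound \eqref{eq:old1} becomes $\epsilon^*\ge Q(a)$. The bound \eqref{eq:old2} is eventually satisfied by every fixed $\epsilon\in(0,1)$, because its right side is $\ln M+O(\sqrt E)$.

We also consider how a given code behaves when its energy is raised. For a \emph{gain} $h\ge0$, let $\epsilon(h)$ be the PUPE of the optimal decoder when all codewords are multiplied by $1+h/\sqrt E$. This operation turns an $(a,\lambda)$-sequence into an $(a+h,\lambda)$-sequence. We call the non-increasing function $\bar\epsilon(h)=\limsup\epsilon(h)$ the \emph{waterfall curve} of the sequence.

\subsection{Potential Function}

Consider $M$ orthogonal signals of energy $E$ in Gaussian noise of variance $\tau$. Let $I(\tau)$ be the mutual information and $P_e(\tau)$ the least error probability. The potential function of \cite{hsieh2022}, which is the replica-symmetric potential of Gaussian codebooks, is
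\begin{equation}\label{eq:pot}
\mc F(\mu,\psi)=I(\tau)+\frac1{2\mu}\Big[\ln\tau-\frac{\mu\psi}{\tau}\Big],\qquad \tau=1+\mu\psi,\quad \psi\in[0,E].
\end{equation}
Its limit will be described by
\begin{equation}\label{eq:limpot}
\mc P(u)=\lambda u^2-au+\phi(Q^{-1}(u)),\qquad F(a,\lambda)=\max_{u\in[0,1]}\mc P(u),
\end{equation}
where the last term of $\mc P$ is zero at the endpoints. This is the ground-state problem of the Curie--Weiss model in a Gaussian random field \cite{schneider1977}. Let $u^*(a,\lambda)$ be the largest maximizer. Since $\mc P'(u)=2\lambda u-a+Q^{-1}(u)$, every maximizer is interior and satisfies
\begin{equation}\label{eq:fp}
u=Q(a-2\lambda u).
\end{equation}
As a function of $a$, the maximum $F$ is convex with left derivative $-u^*$, and $0\le F\le g(a-\lambda)$. Hence $u^*$ is non-increasing and left-continuous in $a$, and
\begin{equation}\label{eq:Farea}
F(a,\lambda)=\int_0^\infty u^*(a+h,\lambda)\,dh .
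\end{equation}

\subsection{Spatially Coupled Gaussian Codebooks}

The codebooks of \cite{hsieh2022} have independent Gaussian entries, with variances set by a band matrix of width $\omega$, length $\Lambda$ and off-band weight $\rho$. Each codeword has expected energy $E$. Put $\vartheta=1+(\omega-1)/\Lambda$, and let $\psi^*(\mu)$ be the largest minimizer of $\mc F(\mu,\cdot)$. We use the following result \cite[Thm.~2]{hsieh2022}. Fix $M,E,\mu$ and $\delta>0$. For all sufficiently large $\omega,\Lambda$ and sufficiently small $\rho>0$, the fraction of users in error after finitely many AMP iterations converges almost surely, as $L\to\infty$, to a limit that is at most
\begin{equation}\label{eq:hrv}
P_e\big(1+\vartheta\mu(\psi^*(\vartheta\mu)+\delta)+\delta\big).
\end{equation}

\begin{theorem}[Spatially Coupled Codebooks at Second Order]\label{thm:amp}
Fix $a\in\reals$ and $\lambda>0$.

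1) Under \eqref{eq:scaling}, $\min_\psi\mc F(\mu,\psi)=\ln M-(F(a,\lambda)+o(1))\sqrt E$.

2) There is an $(a,\lambda)$-sequence of spatially coupled Gaussian codebooks for which AMP decoding gives $\limsup\mathrm{PUPE}\le u^*(a+h,\lambda)$ at every rational gain $h\ge0$. Its waterfall curve satisfies $\bar\epsilon(h)\le u^*(a+h,\lambda)$ for all $h\ge0$.
\end{theorem}

\begin{IEEEproof}
1) Write $\psi=uE$ and $E_\tau=E/\tau$. All estimates below are uniform in $u\in[0,1]$. We have $\sqrt{E_\tau}-\sqrt{2\ln M}\to a-2\lambda u$. Let $Z_1,\ldots,Z_M$ be independent standard Gaussians and put $Z_{\max}=\max_{j\ge2}Z_j$. Then $\E|Z_{\max}-\sqrt{2\ln M}|\to0$, so
\begin{equation}\label{eq:Pelim}
P_e(\tau)=\prob\big(Z_{\max}>\sqrt{E_\tau}+Z_1\big)\to Q(a-2\lambda u).
\end{equation}
Next, $\ln M-I(\tau)=\E\ln\big(1+\sum_{j\ge2}e^{\sqrt{E_\tau}(Z_j-Z_1)-E_\tau}\big)$. Keeping the largest term gives a lower bound, and Jensen's inequality given $Z_1$ gives an upper bound:
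\[
\sqrt{E_\tau}\;\E\big(Z_{\max}-Z_1-\sqrt{E_\tau}\big)_+\le \ln M-I(\tau)\le\ln2+\E\big(\ln M-E_\tau/2-\sqrt{E_\tau}Z_1\big)_+ .
\]
Both sides equal $(g(a-2\lambda u)+o(1))\sqrt E$. The second term of \eqref{eq:pot} is $(\lambda u^2+o(1))\sqrt E$. Therefore
\begin{equation}\label{eq:V}
\frac{\ln M-\mc F(\mu,uE)}{\sqrt E}\to\mc V(u):=g(a-2\lambda u)-\lambda u^2 .
\end{equation}
Consider the function $\phi(Q^{-1}(v))-av+\lambda(2uv-u^2)$ on $[0,1]^2$. Maximizing over $v$ gives $\mc V(u)$. Maximizing over $u$ gives $\mc P(v)$, with the maximum attained only at $u=v$. So $\mc V$ and $\mc P$ have the same maximum and the same maximizers.

2) Fix a finite set of gains. Draw the codebooks with expected energy $E-1$, using one band matrix for which \eqref{eq:hrv} holds at all these gains with $\delta=1/E$ and $\vartheta\le1+1/E$. As $L\to\infty$, all $LM$ codewords have energy at most $E$ with probability tending to one. Hence, for large $L$, some realization meets the energy constraint and has PUPE at most $1/E$ above \eqref{eq:hrv} at each of these gains.

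At gain $h$, the uniform convergence in \eqref{eq:V} gives $\limsup\psi^*/E\le u^*(a+h,\lambda)$. By \eqref{eq:Pelim} and \eqref{eq:fp}, the PUPE has limit superior at most $u^*(a+h,\lambda)$. A diagonal argument covers all rational gains. The last claim follows because $\bar\epsilon$ is non-increasing and $u^*$ is left-continuous.
\end{IEEEproof}

\section{Converse bounds for arbitrary codes}\label{sec:converse}

Append the coordinate $(E-\|\bc_\ell(m)\|^2)^{1/2}$ to each codeword. The receiver may ignore it, so neither $H(\bx|\by)$ nor any $\epsilon(h)$ increases. The scaling \eqref{eq:scaling} is unchanged because $n\ge1/\mu\to\infty$. In this section we may therefore assume that every codeword has energy exactly $E$.

\subsection{An Interference Inequality}

Abbreviate $\bc_\ell(x_\ell)$ to $\bc_\ell$, and define
\[
\by_\ell=\bw+\sum_{j\le\ell}\bc_j,\qquad G_\ell=-\frac{\ip{\bw}{\bc_\ell}}{\sqrt E}.
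\]
Thus $\by_\ell$ is the output with the later users removed. The variable $G_\ell$ is standard Gaussian, and large values are unfavorable to user $\ell$. Since $\by$ can be simulated from $\by_\ell$, user $\ell$ can be decoded at least as well from $\by_\ell$ as from $\by$.

A \emph{metric} for user $\ell$ is a probability mass function $\nu_\ell(\cdot|\by_\ell)$ on $[M]$ that depends measurably on $\by_\ell$. Its \emph{deficit} is
\begin{equation}\label{eq:deficit}
d_\ell=\frac E2-\sqrt E\,G_\ell-\ln\big(M\nu_\ell(x_\ell|\by_\ell)\big)\ \in(-\infty,\infty].
\end{equation}
The first two terms form the log-likelihood ratio of $\bc_\ell$ against silence on an interference-free channel. The deficit is the part of this information that the metric fails to extract.

Let $\bs W$ be any random element that determines $\bw$ and is independent of $\bx$. A \emph{selection rule} is a family of indicators $b_1,\ldots,b_L$ in which $b_\ell$ is a function of $(\bs W,x_1,\ldots,x_\ell)$. We set $b_\ell d_\ell=0$ when $b_\ell=0$. The next lemma says that the selected users must jointly pay for their mutual interference, however they are chosen.

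\begin{lemma}[Interference Inequality]\label{lem:key}
Consider any code with codewords of energy $E$, and any metrics.

1) For every $\ell$, $\E e^{-d_\ell}=1$.

2) For any selection rule, with $u=\frac1L\sum_\ell\E b_\ell$, and any $\delta\in(0,1)$,
\begin{equation}\label{eq:key}
\frac1L\sum_{\ell=1}^L\E[b_\ell d_\ell]\ge\frac{1-\delta}{2\mu}\,\chi\big(\mu E(u-\delta)_+\big)-\frac4{\delta^2}.
\end{equation}
\end{lemma}

Appendix \ref{app:key} contains the proof. Along an $(a,\lambda)$-sequence, the choice $\delta=E^{-1/6}$ gives
\begin{equation}\label{eq:keylim}
\frac1{L\sqrt E}\sum_{\ell=1}^L\E[b_\ell d_\ell]\ge\lambda u^2-o(1),
\end{equation}
uniformly over metrics and selection rules.

\subsection{Mutual Information and the Waterfall Curve}

\begin{theorem}[The Potential Function Is a Converse]\label{thm:area}
Fix $a\in\reals$ and $\lambda>0$.

1) Every $(a,\lambda)$-sequence satisfies
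\begin{equation}\label{eq:MI}
\liminf\frac{H(\bx|\by)}{L\sqrt E}\ge F(a,\lambda),
\end{equation}
and some $(a,\lambda)$-sequence attains equality. Equivalently, the largest value of $I(\bx;\by)/L$ is $\min_\psi\mc F(\mu,\psi)+o(\sqrt k)$.

2) The waterfall curve of every $(a,\lambda)$-sequence satisfies
\begin{equation}\label{eq:area}
\int_0^\infty\bar\epsilon(h)\,dh\ge\int_0^\infty u^*(a+h,\lambda)\,dh .
\end{equation}
The sequence of Theorem \ref{thm:amp} attains equality.
\end{theorem}

\begin{remark}[Optimality of Spatial Coupling]\label{rmk:opt}
Suppose that $u^*(\cdot,\lambda)$ is continuous at $a$, and that some sequence of codes has $\bar\epsilon(0)<u^*(a,\lambda)$. Then it is strictly better than $u^*$ on an interval of gains, and by \eqref{eq:area} it must be strictly worse at some higher gain. Such exchanges do occur. When $\lambda>a>0$, silencing some users can lower the PUPE, but it creates an error floor.
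\end{remark}

The second part needs one more lemma. Let $\bs B$ be a standard Brownian motion in $\reals^n$ with $\bs B(1)=\bw$, and put $\br(s)=s\sum_\ell\bc_\ell+\bs B(s)$. Then $\br(1)=\by$. Observing $\br(s)$ is equivalent to amplifying the codewords by $\sqrt s$, and $\br(s)$ is a sufficient statistic for $\bx$ given the path up to time $s$.

\begin{lemma}[Information Gained from Extra Energy]\label{lem:incr}
Let $p(s)$ be the least PUPE attainable from $\br(s)$. For $1\le s<s'$,
\[
\frac1L\big[H(\bx|\br(s))-H(\bx|\br(s'))\big]\le\frac{s'-s}{2}\,E\,p(s)+(1+s'-s)\ln2 .
\]
\end{lemma}

This lemma is proved in Appendix \ref{app:incr}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:area}]
Take $\nu_\ell$ to be the posterior law of $x_\ell$ given $\by_\ell$, and put $\zeta_\ell=-\ln\nu_\ell(x_\ell|\by_\ell)\ge0$. The chain rule gives $H(\bx|\by)=\sum_\ell\E\zeta_\ell$. By \eqref{eq:deficit},
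\[
\zeta_\ell=d_\ell+\sqrt E\,\big(G_\ell-a+o(1)\big),
\]
where the $o(1)$ term is deterministic. So \eqref{eq:keylim} gives, for any selection rule,
\begin{equation}\label{eq:zeta}
\frac1{L\sqrt E}\sum_\ell\E[b_\ell\zeta_\ell]\ge\lambda u^2+\frac1L\sum_\ell\E[b_\ell(G_\ell-a)]-o(1).
\end{equation}
Write $u^*=u^*(a,\lambda)$ and $\theta=Q^{-1}(u^*)$.

1) Select $b_\ell=\ind\{G_\ell>\theta\}$. The right side of \eqref{eq:zeta} is then $\lambda(u^*)^2+\phi(\theta)-au^*-o(1)=F(a,\lambda)-o(1)$. This proves \eqref{eq:MI}. A sequence attaining equality is given at the end of Section \ref{sec:tree}. The equivalent form follows from the first part of Theorem \ref{thm:amp}.

2) We may assume that $\int_0^\infty\bar\epsilon<\infty$, so that $\bar\epsilon(h)\to0$ as $h\to\infty$. Fix $h_1>0$ and put $s_1=(1+h_1/\sqrt E)^2$. We bound $D=H(\bx|\by)-H(\bx|\br(s_1))$ from both sides.

For the upper bound, divide $[0,h_1]$ into $J$ intervals of length $\eta=h_1/J$, and apply Lemma \ref{lem:incr} to each. Every step has $s'-s=(2\eta+o(1))/\sqrt E$. Hence
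\[
\limsup\frac D{L\sqrt E}\le\eta\sum_{j=0}^{J-1}\bar\epsilon(j\eta)\le\eta+\int_0^{h_1}\bar\epsilon(h)\,dh ,
\]
and we may let $\eta\to0$.

For the lower bound, let $\br_\ell=\br(s_1)-s_1\sum_{j>\ell}\bc_j$. Let $\nu_\ell'$ be the posterior law of $x_\ell$ given $\br_\ell$, and put $\zeta'_\ell=-\ln\nu'_\ell(x_\ell|\br_\ell)$. Then $D=\sum_\ell\E[\zeta_\ell-\zeta_\ell']$. By sufficiency, $\nu'_\ell$ is also the posterior given $(\br_\ell,\by_\ell)$. It follows that $\E e^{\zeta'_\ell-\zeta_\ell}=1$, and so $\E(\zeta'_\ell-\zeta_\ell)_+\le1$. Now select
\[
b_\ell=\ind\{G_\ell>\theta,\ \zeta'_\ell\le\ln E\},
\]
which is a selection rule with $\bs W=\bs B$. We obtain
\[
\E[\zeta_\ell-\zeta'_\ell]\ge\E[b_\ell\zeta_\ell]-\ln E-1 .
\]
A decoder based on $\br_\ell$ outputs a message of posterior probability below $1/E$, and is correct, with probability at most $1/E$. Therefore
\[
\frac1L\sum_\ell\prob(\zeta'_\ell>\ln E)\le\epsilon(h_1)+1/E .
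\]
Inequality \eqref{eq:zeta} and the Cauchy--Schwarz inequality now give
\[
\liminf\frac D{L\sqrt E}\ge\lambda\big(u^*-\bar\epsilon(h_1)\big)_+^2+\phi(\theta)-au^*-\sqrt{(1+a^2)\,\bar\epsilon(h_1)} .
\]
Comparing the two bounds and letting $h_1\to\infty$ yields $\int_0^\infty\bar\epsilon\ge F(a,\lambda)$. By \eqref{eq:Farea}, this is \eqref{eq:area}. The equality case follows from Theorem \ref{thm:amp}.
\end{IEEEproof}

\subsection{Error Probability at a Single Energy}

Let $u_0(a,\lambda)$ denote the smallest solution of \eqref{eq:fp}. It is non-decreasing in $\lambda$.

\begin{theorem}[Critical Load and the Cost of Interference]\label{thm:point}
1) For all $a\in\reals$, $\lambda>0$ and $r<a$,
\begin{equation}\label{eq:point}
\epsilon^*(a,\lambda)\ge Q(r)-\frac{(a-r)^2}{4\lambda}\cdot\frac{Q(r)-Q(a)}{g(r)-g(a)} .
\end{equation}
In particular,
\begin{equation}\label{eq:strict}
\epsilon^*(a,\lambda)\ge\tfrac12\big[Q(a)+Q(a-2\lambda Q(a))\big]>Q(a).
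\end{equation}

2) Let $a>0$. If $\lambda\le a$, then $\epsilon^*(a,\lambda)\le u_0(a,\lambda)$. If $\lambda\ge a$ and $z=1-a/\lambda$, then
\begin{equation}\label{eq:above}
z+(1-2z)Q(a)\le\epsilon^*(a,\lambda)\le z+(1-z)\,u_0(a,a).
\end{equation}

3) As $a\to\infty$, uniformly in $\lambda>0$,
\begin{equation}\label{eq:uniform}
\epsilon^*(a,\lambda)=\big[1+O(a\phi(a))\big]\Big[Q(a)+(1-Q(a))\Big(1-\frac a\lambda\Big)_+\Big].
\end{equation}
Moreover, uniformly in $\lambda\le a$,
\begin{equation}\label{eq:factor2}
1\le\frac{\epsilon^*(a,\lambda)-Q(a)}{\lambda\,Q(a)\,\phi(a)}\le2+O(a\phi(a)).
\end{equation}
\end{theorem}

\begin{remark}[Interference Cancellation]
By \eqref{eq:strict}, a target PUPE of $\epsilon$ at any load $\lambda>0$ requires a margin $a$ strictly above the single-user value $Q^{-1}(\epsilon)$. The extra energy is therefore at least of order $\sqrt k$, for every code. Below the critical load $\lambda=a$, \eqref{eq:factor2} shows that the excess error is roughly quadratic in the single-user error. This is why cancellation looks almost perfect in numerical plots. Above the critical load, the best strategy for large $a$ is essentially to silence the surplus users.
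\end{remark}

\begin{remark}[The Factor of Two]\label{rmk:two}
The converse decodes user $\ell$ from $\by_\ell$, so an average user faces only half of the others. This accounts for the gap in \eqref{eq:factor2}. No such loss occurs in Theorem \ref{thm:area}, where the chain rule is an identity. We expect the constant $2$ to be the correct one, but have not proved it.
\end{remark}

The proof uses the following one-dimensional inequality, established in Appendix \ref{app:line}.

\begin{lemma}[Rounding Down into a Set]\label{lem:line}
Fix $r<a$, and put $\kappa=\frac{g(r)-g(a)}{Q(r)-Q(a)}$. For $\eta\in(0,1)$ and a Borel set $A\subseteq(r,a]$, define
\[
\Psi(t)=\max\big\{s-r:\ s\in A\cap\{t,\,t-\eta,\,t-2\eta,\ldots\}\big\},
\]
with $\max\emptyset=0$. Then $\E\Psi(G)\ge\kappa\,\prob(G\in A)-C\eta$, where $C$ depends only on $a$ and $r$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:point}]
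1) The idea is to turn a good decoder into a metric with a small deficit. Fix $\eta\in(0,1)$ and a user $\ell$. Let $D_1,\ldots,D_M$ be the regions of the optimal decoder of $x_\ell$ from $\by_\ell$, and let $p_\ell$ be its error probability. Then $\frac1L\sum_\ell p_\ell\le\mathrm{PUPE}$. Put $\bs e_m=\bc_\ell(m)/\sqrt E$, $R=\sqrt{2\ln M}$ and $t_j=j\eta$. Define
\[
f(m,\by)=\sum_{j\ge0}2^{-j-1}e^{-t_jR-t_j^2/2}\,\ind\{\by+t_j\bs e_m\in D_m\},\qquad
\nu_\ell(m|\by)=\frac{f(m,\by)}{\sum_{m'}f(m',\by)} .
\]
The denominator is at least $1/2$, because the regions partition $\reals^n$.

We first bound the mean of the denominator. If $t\ge0$ and $\ip{\bw}{\bs e_m}\le R$, then $\phi_n(\bw)\le e^{tR+t^2/2}\phi_n(\bw+t\bs e_m)$. Conditioning on the messages and changing variables, we get
\[
\prob(\by_\ell+t\bs e_m\in D_m)\le e^{tR+t^2/2}\,\prob(\by_\ell\in D_m)+Q(R).
\]
Since $MQ(R)\le1$, summing over $m$ and $j$ gives
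\begin{equation}\label{eq:norm}
\E\sum_mf(m,\by_\ell)\le2 .
\end{equation}

Next we choose the selection rule. The variable $G_\ell$ is independent of $(x_1,\ldots,x_\ell,\,\bw+G_\ell\bs e_{x_\ell})$. Given the latter, let $A_\ell$ be the set of values of $G_\ell$ in $(r,a]$ for which the decoder is correct. Set $b_\ell=1$ if $G_\ell-t_j\in A_\ell$ for some $j\ge0$. In that case, let $j$ be the least such index and put $G'_\ell=G_\ell-t_j$.

Adding $t\bs e_{x_\ell}$ to $\by_\ell$ lowers $G_\ell$ by $t$. So on the event $b_\ell=1$,
\[
-\ln f(x_\ell,\by_\ell)\le t_jR+t_j^2/2+(j+1)\ln2,\qquad 0\le t_j\le(G_\ell-r)_+ .
\]
Substitute this in \eqref{eq:deficit}, and use \eqref{eq:norm} together with $R=\sqrt E+O(1)$. Uniformly in $\ell$, we obtain
\[
\E[b_\ell d_\ell]\le\sqrt E\;\E[b_\ell(a-G'_\ell)]+o(\sqrt E).
\]
Combining this with \eqref{eq:keylim} gives
\begin{equation}\label{eq:budget}
\frac1L\sum_\ell\E[b_\ell(G'_\ell-r)]\le(a-r)u-\lambda u^2+o(1)\le\frac{(a-r)^2}{4\lambda}+o(1).
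\end{equation}

On the other hand, Lemma \ref{lem:line}, applied conditionally, shows that
\[
\E[b_\ell(G'_\ell-r)]\ge\kappa\,\prob(G_\ell\in A_\ell)-C\eta .
\]
The first part of Lemma \ref{lem:key}, for the metric $\ind\{\by_\ell\in D_m\}$, reads
\[
\E\big[\ind\{\by_\ell\in D_{x_\ell}\}\,e^{\sqrt EG_\ell}\big]=e^{E/2-\ln M}=e^{(a+o(1))\sqrt E}.
\]
By Markov's inequality, correct decoding with $G_\ell>a+\eta$ has probability $o(1)$, uniformly in $\ell$. Hence $\prob(G_\ell\in A_\ell)\ge Q(r)-p_\ell-\eta-o(1)$. Inserting these bounds in \eqref{eq:budget} and letting $\eta\to0$ gives
\[
\kappa\,\big(Q(r)-\liminf\mathrm{PUPE}\big)\le\frac{(a-r)^2}{4\lambda},
\]
which is \eqref{eq:point}. For \eqref{eq:strict}, take $r=a-2\lambda Q(a)$ and use $g(r)-g(a)\ge(a-r)Q(a)$.

2) The lower bound in \eqref{eq:above} is \eqref{eq:point} with $r=-a$, since $g(-a)-g(a)=a$.

For the upper bounds, first let $\lambda<a$. The identity $\mc P(u)-\mc P(1-u)=(\lambda-a)(2u-1)$ shows that $u^*\le1/2$. On $[0,1/2]$, the function $Q(a-2\lambda u)-u$ is convex, positive at $0$ and negative at $1/2$. It therefore has one zero there, and $u^*=u_0$. Theorem \ref{thm:amp} now gives $\epsilon^*\le u_0(a,\lambda)$.

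If $\lambda\ge a$, fix $\lambda'<a$. Let a fraction $\lambda'/\lambda$ of the users employ an $(a,\lambda')$-sequence from Theorem \ref{thm:amp}, and silence the rest. This gives $\epsilon^*\le1-(\lambda'/\lambda)(1-u_0(a,a))$. Now let $\lambda'\uparrow a$.

3) Let $a$ be large and $\lambda\le a$. Since $Q(a-4aQ(a))\le2Q(a)$, we have $u_0\le2Q(a)$. Using $aQ(a)\le\phi(a)$,
\[
u_0-Q(a)=\int_0^{2\lambda u_0}\phi(a-t)\,dt=2\lambda u_0\,\phi(a)\big[1+O(a\phi(a))\big].
\]
In particular, $u_0=Q(a)[1+O(a\phi(a))]$, and the upper bound in \eqref{eq:factor2} follows. The lower bound follows from \eqref{eq:strict}, because $\phi\ge\phi(a)$ on $[a-2\lambda Q(a),a]$. This also proves \eqref{eq:uniform} for $\lambda\le a$.

For $\lambda\ge a$, put $\epsilon_0=z+(1-z)Q(a)$. The two bounds in \eqref{eq:above} lie between $(1-Q(a))\epsilon_0$ and $(u_0(a,a)/Q(a))\,\epsilon_0$, which completes the proof.
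\end{IEEEproof}

\subsection{Numerical Results}

Table \ref{tab} evaluates the bounds at $a=Q^{-1}(10^{-3})\approx3.09$, where $u_0(a,a)\approx1.0215\times10^{-3}$. At this margin, the upper and lower bounds differ by less than $3\%$ at every load. The entries are limits as $k\to\infty$. At a fixed payload, the error terms in \eqref{eq:key} matter, and \eqref{eq:old2} remains useful when $\epsilon$ is small compared with $k^{-1/2}$.

\begin{table}[!h]
\caption{Bounds on $\epsilon^*(a,\lambda)$ when $Q(a)=10^{-3}$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|c|c|}
\hline
$\lambda/a$ & $0.5$ & $1$ & $1.01$ & $2$\\
\hline
Converse of \cite{zadik2019} & $10^{-3}$ & $10^{-3}$ & $10^{-3}$ & $10^{-3}$\\
Theorem \ref{thm:point}, lower bound & $1.005\times10^{-3}$ & $1.010\times10^{-3}$ & $1.088\times10^{-2}$ & $0.500$\\
Theorem \ref{thm:point}, upper bound & $1.011\times10^{-3}$ & $1.022\times10^{-3}$ & $1.092\times10^{-2}$ & $0.501$\\
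\hline
\end{tabular}
\end{table}

\section{Decoding at large user payloads}\label{sec:tree}

We now show that the error rate $u^*$ can be reached without examining every codeword. We count arithmetic operations on real numbers, including fractional parts and evaluations of $Q^{-1}$, at unit cost.

\begin{theorem}[Subexponential Decoding]\label{thm:tree}
For every $a\in\reals$, $\lambda>0$ and $\delta>0$, there are constants $L$ and $C$, and an $(a,\lambda)$-sequence with $L$ users and $M=2^k$, such that
\[
\limsup\mathrm{PUPE}\le u^*(a,\lambda)+\delta .
\]
Encoding takes $k^{O(1)}$ operations, and decoding takes at most $2^{C\sqrt k}$ operations.
\end{theorem}

\begin{remark}
Time division among groups of $L$ users extends the theorem to arbitrarily many users, with the same density, PUPE and cost per user. Silencing users then attains the upper bounds of Theorem \ref{thm:point} to within $\delta$.
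\end{remark}

\begin{IEEEproof}
We analyze a random code whose codewords have expected energy $E$. To meet the constraint, run the construction with $E-E^{1/3}$ in place of $E$, and send zero whenever a codeword has energy above $E$. This does not change $a$ or $\lambda$. Since $n$ has order $E^{3/2}$, the chi-square tail bound shows that a transmitted codeword is altered with probability at most $\exp(-cE^{1/6})$, for some $c>0$. The constants $L$ and $C_0$ are chosen at the end. Put $C_1=2C_0+2\lambda+1$ and $C_2=C_1+|a|+2$.

\emph{Encoder.} Divide the block into $T=\lceil\sqrt E\rceil$ segments of equal length, with $n=(1+o(1))LE^{3/2}/(4\lambda)$. Put $P=E/n$ and $E_t=tE/T$, so that $LP=(4\lambda+o(1))/\sqrt E$. Segment $t$ depends only on the first $k_t$ message bits, where $k_0=0$ and
\[
k_t=\min\Big\{k,\ \big\lceil(C_2\sqrt E+E_t/2)/\ln2\big\rceil\Big\},\qquad t\in[T].
\]
For large $k$, we have $k_T=k$. For each user and coordinate, draw $\alpha$ and $\beta$ independently and uniformly from $[0,1)$. The symbol in that coordinate is $\sqrt P\,Q^{-1}(\alpha+j\beta\bmod1)$, where $j$ is the integer whose binary digits are the relevant prefix. All symbols are $\mc N(0,P)$. Two different prefixes give independent symbols, and different users and coordinates are independent.

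\emph{First stage.} For a prefix of depth $t$, let $\sigma_t$ be the inner product of its first $t$ segments with those of $\by$. For each user, search the code tree breadth first, and discard a prefix if $\sigma_t<E_t-C_0\sqrt E$. Abort if more than $N=e^{(C_1+C_2+1)\sqrt E}$ prefixes of one user survive at some depth. The survivors at depth $T$ form the user's list. Each node has $e^{O(\sqrt E)}$ children, so this stage costs $e^{O(\sqrt E)}$ operations.

Let $\by^{(t)}$ be the $t$th segment of $\by$, and consider two conditions:
\begin{itemize}
\item every transmitted path has $|\sigma_t-E_t|\le C_0\sqrt E$ for all $t$;
\item $P\sum_{s<t'\le t}\|\by^{(t')}\|^2\le E_t-E_s+(4\lambda+1)\sqrt E$ for all $s<t$.
\end{itemize}
For a transmitted path, $\sigma_t-E_t$ is a sum of independent centered terms of total variance $(1+o(1))E$. The sums in the second condition have mean $(E_t-E_s)(1+LP)$ and variance $O(\sqrt E)$. By Kolmogorov's inequality, both conditions hold with probability at least $1-L/C_0^2-o(1)$.

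Condition on the messages, the transmitted codewords and the noise, and suppose that both conditions hold. The transmitted paths then survive. Consider a wrong prefix of depth $t$ that first leaves the true path at depth $s+1$. Its increment $\sigma_t-\sigma_s$ is a centered Gaussian of variance at most $E_t-E_s+(4\lambda+1)\sqrt E$. For the prefix to survive, this increment must be at least $E_t-E_s-2C_0\sqrt E$. The Chernoff bound with parameter $1$ shows that this has probability at most
\begin{equation}\label{eq:survive}
\exp\big(-(E_t-E_s)/2+C_1\sqrt E\big).
\end{equation}
There are at most $2^{k_t-k_s}\le\exp((E_t-E_s)/2+C_2\sqrt E+1)$ such prefixes. By Markov's inequality, the decoder aborts with probability $o(1)$.

If $t=T$ and $s\ge1$, such prefixes exist only when $k_s<k$. In that case
\[
2^{k-k_s}\le\exp\big((E-E_s)/2+(|a|+1-C_2)\sqrt E\big).
\]
By \eqref{eq:survive}, the expected number of these survivors, over all $s\ge1$, is at most $Te^{-\sqrt E}$ per user. So with probability $1-o(1)$, every wrong list entry leaves the true path at depth $1$.

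\emph{Second stage.} Let $q_j$ be the density of $\mc N(\bs 0,(1+jP)\bs I)$. The decoder chooses a set $U\subseteq[L]$ of users to abandon, and list entries $m_\ell$ for $\ell\notin U$, to maximize
\[
\Phi(U,\bs m)=\ln q_{|U|}\Big(\by-\sum_{\ell\notin U}\bc_\ell(m_\ell)\Big)+|U|\big(\ln M+E^{1/4}\big).
\]
There are at most $(1+N)^L=e^{O(\sqrt E)}$ choices. Write $\Phi(U)$ for the value at the true messages.

Fix a nonempty set $W$ disjoint from $U$. Consider all tuples $\bs m$ that are wrong exactly on $W$, with each wrong message leaving the true path at depth $1$. For each tuple, the wrong codewords are independent Gaussian vectors, independent of the transmitted codewords and the noise. Averaging over them turns $q_{|U|}$ into $q_{|U|+|W|}$. There are at most $M^{|W|}$ tuples, so the conditional mean of $\sum_{\bs m}e^{\Phi(U,\bs m)}$ is at most $e^{\Phi(U\cup W)-E^{1/4}}$. Apply Markov's inequality to each of the at most $3^L$ pairs $(U,W)$. Outside an event of probability $L/C_0^2+o(1)$, the decoder outputs only true messages, and it abandons a set that maximizes $\Phi(U)$.

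\emph{The abandoned set.} Put $j=|U|$, $\tau=1+jP$ and $\bc_U=\sum_{\ell\in U}\bc_\ell$. Then
\[
\ln\frac{q_j(\bw+\bc_U)}{q_0(\bw)}=-\frac n2\ln\tau-\frac{\ip{\bw}{\bc_U}}\tau+\frac{\tau-1}{2\tau}\big(\|\bw\|^2-n\big)-\frac{\|\bc_U\|^2-jE}{2\tau}.
\]
The last two terms are $O(E^{1/4})$ in $L^2$, and $\frac n2\ln\tau=jE/2-(\lambda j^2/L+o(1))\sqrt E$. The variables $Z_\ell=-\ip{\bw}{\bc_\ell}/(\sqrt P\|\bw\|)$ are independent standard Gaussians, and $\sqrt P\|\bw\|/\sqrt E\to1$ in $L^2$. Therefore
\begin{equation}\label{eq:Theta}
\frac{\Phi(U)-\Phi(\emptyset)}{\sqrt E}-\Theta(U)\to0\ \text{ in }L^1,\qquad
\Theta(U):=\frac{\lambda|U|^2}L+\sum_{\ell\in U}(Z_\ell-a).
\end{equation}
The maximizer $U^*$ of $\Theta$ is almost surely unique. Hence
\[
\limsup\mathrm{PUPE}\le\E|U^*|/L+L/C_0^2 .
\]
Among sets of size $j$, the function $\Theta$ is maximized by the indices of the $j$ largest $Z_\ell$. By the law of large numbers, as $L\to\infty$,
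\begin{equation}\label{eq:lln}
\E\max_{0\le j\le L}\Big|\frac1L\max_{|U|=j}\Theta(U)-\mc P(j/L)\Big|\to0 .
\end{equation}
So $\E|U^*|/L\le u^*+\delta/2$ for large $L$. Fix such an $L$, and then choose $C_0$ with $L/C_0^2\le\delta/2$. Some realization of the code performs at least as well as the average.
\end{IEEEproof}

\begin{IEEEproof}[Equality in \eqref{eq:MI}]
Use the same random code with $k_t=k$ for all $t\ge1$. Its conditional entropy is $\E\ln\sum_{\bx'}q_0(\by-\sum_\ell\bc_\ell(x'_\ell))/q_0(\bw)$. Group the terms by the set $U$ on which $\bx'$ differs from $\bx$. Jensen's inequality over the wrong codewords bounds the average entropy by
\[
\E\ln\sum_Ue^{\Phi(U)-\Phi(\emptyset)}\le\sqrt E\,\big(\E\max_U\Theta(U)+o(1)\big),
\]
where we used \eqref{eq:Theta}. Enforcing the energy constraint adds at most $\ln2+o(1)$. To see this, reveal whether any transmitted codeword was altered, and use the original posterior when none was. By \eqref{eq:lln}, $\E\max_U\Theta(U)/L\to F(a,\lambda)$ as $L\to\infty$. Letting $L$ grow slowly with $k$ gives the required sequence.
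\end{IEEEproof}

\section{Conclusion}

At large payloads, the potential function that governs spatially coupled Gaussian codebooks also limits every other code. It gives the exact second-order term of the largest mutual information, and the exact least area under the waterfall curve. At a single energy, we located the critical load and showed that undecoded users impose an unavoidable cost on the rest. The error rate of the spatially coupled scheme can be reached with decoding complexity $2^{O(\sqrt k)}$.

The main open problem is to remove the factor of two in \eqref{eq:factor2}. It would also be valuable to reduce the error terms in Lemma \ref{lem:key} far enough to improve the numerical converse at practical payloads, and to extend the lemma to fading channels and unsourced random access.

\appendices

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

\emph{Change of measure.} Put $\imath_\ell=\ln(M\nu_\ell(x_\ell|\by_\ell))$, and write $\bc_{\mc S}=\sum_{\ell\in\mc S}\bc_\ell$. For any fixed $\mc S\subseteq[L]$ and any density $q$ on $\reals^n$,
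\begin{equation}\label{eq:com}
\E\bigg[\frac{q(\bw+\bc_{\mc S})}{\phi_n(\bw)}\prod_{\ell\in\mc S}e^{\imath_\ell}\bigg]=1 .
\end{equation}
Indeed, fix the messages outside $\mc S$ and change variables from $\bw$ to $\by$. The expectation becomes
\[
\int q(\by-\bc_{\mc S^c})\sum_{(x_\ell)_{\ell\in\mc S}}\ \prod_{\ell\in\mc S}\nu_\ell\Big(x_\ell\,\Big|\,\by-\sum_{j>\ell}\bc_j(x_j)\Big)\,d\by .
\]
Summing over the $x_\ell$ in increasing order of $\ell$ shows that the inner sum is $1$.

Taking $\mc S=\{\ell\}$ and $q=\phi_n$ proves the first part of the lemma. It also gives $\E(-d_\ell)_+\le1$. Adding \eqref{eq:com} over the $2^L$ subsets and applying Jensen's inequality shows that, for any \emph{random} set $\mc S$,
\begin{equation}\label{eq:meta}
\E\sum_{\ell\in\mc S}\imath_\ell\le L\ln2+\E\ln\frac{\phi_n(\bw)}{q(\bw+\bc_{\mc S})} .
\end{equation}

\emph{Discarding rarely selected messages.} Let $\mc H_\ell$ be the set of messages $m$ with $\prob(b_\ell=1\,|\,x_\ell=m)\ge\delta$, and put $b'_\ell=b_\ell\ind\{x_\ell\in\mc H_\ell\}$. Then
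\begin{equation}\label{eq:prune}
\E b'_\ell\ge\E b_\ell-\delta,\qquad \E[b_\ell d_\ell]\ge\E[b'_\ell d_\ell]-1 .
\end{equation}
Take $\mc S=\{\ell:b'_\ell=1\}$ and $\bG=\sum_\ell\E[b'_\ell\bc_\ell\bc_\ell^*]$. By the definition of $\mc H_\ell$,
\begin{equation}\label{eq:dom}
\bG\succeq\delta\sum_\ell\E\big[\ind\{x_\ell\in\mc H_\ell\}\,\bc_\ell\bc_\ell^*\big].
\end{equation}

Let $\mc G_\ell$ be the $\sigma$-field generated by $(\bs W,x_1,\ldots,x_\ell)$. Write $\bc_{\mc S}=\bs\xi+\bv$, where $\bv=\sum_\ell\E[b'_\ell\bc_\ell\,|\,\mc G_{\ell-1}]$. Then $\bs\xi$ is a sum of martingale differences, so
\begin{equation}\label{eq:mart}
\E[\bs\xi\,|\,\bw]=\bs0,\qquad \E[\bs\xi\bs\xi^*]\preceq\bG .
\end{equation}
Because $x_\ell$ is independent of $\mc G_{\ell-1}$, each conditional expectation in $\bv$ is an average over the $M$ messages, to which only those in $\mc H_\ell$ contribute. The Cauchy--Schwarz inequality and \eqref{eq:dom} give, simultaneously for all $\bz\in\reals^n$,
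\begin{equation}\label{eq:drift}
|\ip{\bz}{\bv}|\le\frac1M\sum_\ell\sum_{m\in\mc H_\ell}|\ip{\bz}{\bc_\ell(m)}|\le\sqrt{\frac L\delta\,\bz^*\bG\bz}.
\end{equation}

\emph{The reference density.} Let $q$ be the density of $\mc N(\bs0,\bs I+\bG)$, and put $\bs K=(\bs I+\bG)^{-1}$. Let $\gamma_1,\ldots,\gamma_n$ be the eigenvalues of $\bG$, and define
\[
\Xi=\sum_j\chi(\gamma_j)=\tr\bG-\ln\det(\bs I+\bG).
\]
By \eqref{eq:mart}, $\E[(\bw+\bs\xi)^*\bs K(\bw+\bs\xi)]\le n$. Also, $\bs K(\bw+\bs\xi)=\bw+\bz$ with $\bz=\bs K\bs\xi-\bs K\bG\bw$. Hence
\begin{equation}\label{eq:expand}
2\,\E\ln\frac{\phi_n(\bw)}{q(\bw+\bc_{\mc S})}\le\tr\bG-\Xi+2\,\E\ip{\bw}{\bv}+\E[\bv^*\bs K\bv]+2\,\E\ip{\bz}{\bv}.
\end{equation}

We treat these terms in turn. First,
\[
\tr\bG=E\sum_\ell\E b'_\ell,\qquad \E\ip{\bw}{\bv}=\E\ip{\bw}{\bc_{\mc S}}=-\sqrt E\sum_\ell\E[b'_\ell G_\ell].
\]
Second, apply \eqref{eq:drift} to the vector $\bs K\bv$. Since $\bs K\bG\bs K\preceq\bs K$, we get $\bv^*\bs K\bv\le L/\delta$. Third, \eqref{eq:mart} gives
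\[
\E[\bz^*\bG\bz]\le\tr(\bs K^2\bG^2)+\tr(\bs K^2\bG^3)=\sum_j\frac{\gamma_j^2}{1+\gamma_j}\le2\,\Xi ,
\]
because $\chi(\gamma)=\int_0^\gamma\frac t{1+t}\,dt\ge\frac{\gamma^2}{2(1+\gamma)}$. So by \eqref{eq:drift},
\[
2\,\E\ip{\bz}{\bv}\le2\sqrt{2L\Xi/\delta}\le\delta\,\Xi+2L/\delta^2 .
\]
Substituting these bounds in \eqref{eq:expand} and \eqref{eq:meta} yields
\[
\sum_\ell\E[b'_\ell d_\ell]\ge\frac{1-\delta}2\,\Xi-L\Big(\ln2+\frac1{2\delta}+\frac1{\delta^2}\Big).
\]
Finally, $\chi$ is convex and increasing on $[0,\infty)$, so $\Xi\ge n\chi(\tr\bG/n)\ge n\chi(\mu E(u-\delta)_+)$. Together with \eqref{eq:prune}, this proves \eqref{eq:key}.

\section{Proof of Lemma \ref{lem:incr}}\label{app:incr}

Write $\br=\br(s)$ and $\bc(\bx)=\sum_\ell\bc_\ell(x_\ell)$. Let $\mc T$ be the set of users that the optimal decoder gets wrong when given $\br$. Then $H(\mc T)\le L\ln2$, and $\mc T$ is a function of $(\bx,\br)$. The noise in $\br(s')-\br$ is independent of $(\bx,\br)$. The Gaussian maximum entropy bound therefore gives
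\begin{equation}\label{eq:incr1}
I(\bx;\br(s')\,|\,\br)\le H(\mc T)+I(\bx;\br(s')\,|\,\br,\mc T)\le L\ln2+\frac{s'-s}2\,\E\tr\mathrm{Cov}(\bc(\bx)\,|\,\br,\mc T).
\end{equation}

For a pair of message vectors, put $\bs\Delta_\ell=\bc_\ell(x_\ell)-\bc_\ell(x'_\ell)$ and
\[
V(\bx,\bx')=\frac s4\bigg(\Big\|\sum_\ell\bs\Delta_\ell\Big\|^2-\sum_\ell\|\bs\Delta_\ell\|^2\bigg).
\]
First let $\bx''$ be a conditionally independent copy of $\bx$ given $\br$ alone. Completing the square in the product of the two Gaussian likelihoods shows that the probability of a pair $(\bx,\bx'')$ is
\[
\exp\big(-s\|\bc(\bx)-\bc(\bx'')\|^2/4\big)
\]
times a function of $\bc(\bx)+\bc(\bx'')$. Exchanging $x_\ell$ with $x''_\ell$ preserves this sum and reverses the sign of $\bs\Delta_\ell$. On each orbit of these exchanges, the probability is thus proportional to $e^{-V}$, and the uniform average of $V$ is zero. The conditional mean of $e^V$ on an orbit is the reciprocal of the uniform average of $e^{-V}$, which is at most $1$ by Jensen's inequality. Hence $\E e^{V(\bx,\bx'')}\le1$.

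Now let $\bx'$ be a conditionally independent copy of $\bx$ given $(\br,\mc T)$. The relative entropy of the law of $(\bx,\bx')$ with respect to that of $(\bx,\bx'')$ is at most $I(\bx;\mc T|\br)\le L\ln2$. The Donsker--Varadhan inequality gives $\E V(\bx,\bx')\le L\ln2$. Equivalently,
\[
\E\tr\mathrm{Cov}(\bc(\bx)\,|\,\br,\mc T)\le\sum_\ell\E\tr\mathrm{Cov}(\bc_\ell\,|\,\br,\mc T)+\frac{2L\ln2}s .
\]
Given $(\br,\mc T)$, the codeword $\bc_\ell$ is known if $\ell\notin\mc T$. Otherwise its covariance has trace at most $E$. The sum on the right is therefore at most $LEp(s)$. Substituting in \eqref{eq:incr1} completes the proof, since the left side of \eqref{eq:incr1} equals $H(\bx|\br(s))-H(\bx|\br(s'))$.

\section{Proof of Lemma \ref{lem:line}}\label{app:line}

First let $A'\subseteq(r,a]$ be a finite union of intervals. Put $\Psi'(t)=\sup\{s-r:s\in A',\ s\le t\}$, with $\sup\emptyset=0$. We claim that
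\begin{equation}\label{eq:cont}
\E\Psi'(G)\ge\kappa\,\prob(G\in A').
\end{equation}
Let $(r_1,r_2)$ be a maximal gap of $A'$ between $r$ and $\sup A'$. Filling it raises $\prob(G\in A')$ by $\prob(r_1<G<r_2)$. It raises $\E\Psi'(G)$ by the same amount times $\E[G-r_1\,|\,r_1<G<r_2]$.

The conditional density of $G-r_1$ is proportional to $e^{-r_1t-t^2/2}$ on $(0,r_2-r_1)$. Its mean increases with the length of the gap and, for a fixed length, decreases with $r_1$. It is therefore at most $\E[G-r\,|\,r<G<a]$. This in turn is at most $\kappa$, because $g(r)-g(a)=\E\min\{(G-r)_+,a-r\}$.

Filling gaps thus cannot increase the difference between the two sides of \eqref{eq:cont}, and it suffices to treat $A'=(r,b]$ with $b\le a$. In that case, the ratio of $\E\Psi'(G)$ to $\prob(G\in A')$ is $\int_r^bQ\big/\int_r^b\phi$. Since $Q/\phi$ is decreasing, this ratio is smallest at $b=a$, where it equals $\kappa$. This proves \eqref{eq:cont}.

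For the general case, let $\xi$ be uniform on $[0,\eta)$ and independent of $G$. Let $\tilde t$ denote the largest point of $\xi+\eta\mathbb Z$ that does not exceed $t$. Then $G-\tilde G$ is uniform on $[0,\eta)$ and independent of $G$. So the laws of $G$ and $\tilde G$ are within $\eta$ in total variation.

Given $\xi$, the set $A'=\{t\le a:\tilde t\in A\}$ is a finite union of intervals in $(r,a]$. It satisfies $\Psi'(G)\le\Psi(\tilde G)+\eta$. Averaging over $\xi$, we also have
\[
\prob(G\in A')\ge\prob(\tilde G\in A)-\eta\ge\prob(G\in A)-2\eta .
\]
Since $0\le\Psi\le a-r$, inequality \eqref{eq:cont} gives
\[
\E\Psi(G)\ge\E\Psi(\tilde G)-(a-r)\eta\ge\kappa\,\prob(G\in A)-(2\kappa+a-r+1)\eta .
\]

\end{document}
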